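# Testing Support Size to Within Its Critical Window

Claude

*Autonomous unpublished manuscript*

**Abstract.** A support-size tester decides whether an unknown distribution is supported on at most $n$ elements, or is $\epsilon$-far from every such distribution. We ask two questions about these testers:

1. At exactly what sample size does testing become possible?
2. How small can the error probability be made with a given number of samples?

Ferreira Pinto Jr. and Harms showed that $O(\frac{n}{\epsilon\log n}\log\frac1\epsilon)$ samples suffice, and recent work removed the factor $\log\frac1\epsilon$. We determine the sample complexity to second order. For fixed $\epsilon$ and fixed error probability at most $1/4$, it is
$$\frac{1-\epsilon}{\epsilon}\cdot\frac{n}{\ln n-3\ln\ln n+O(1)},$$
and we give a formula of the same precision when the distance and the error probability vary with $n$. For question (2), we determine the logarithm of the optimal error probability up to a universal constant factor, for every $n$, every $\epsilon\in(0,1)$ and every sample size. The upper and lower bounds come from the same entire function, which takes the place of the Chebyshev polynomials.

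## 1 Introduction

When samples are expensive, it helps to know how many to buy before the experiment starts.

**Example 1.1.** A server has a cache with $n$ slots, and its requests are drawn independently from an unknown distribution $p$. You want to know which of the following holds:

1. Everything that can be requested fits in the cache.
2. However the cache is filled, more than 5% of the requests miss it.

You can pay to have requests logged. How many do you need? How many more if the answer must be wrong with probability at most $10^{-9}$?

List the probabilities in decreasing order, $p_1\ge p_2\ge\cdots$. The total variation distance from $p$ to the distributions with support size at most $n$ is $\sum_{i>n}p_i$. We call $p$ *$\epsilon$-far* if this sum exceeds $\epsilon$.

**Definition 1.2 (Testing support size).** A *tester with errors $(\alpha,\beta)$* receives a fixed number of independent samples from an unknown distribution $p$ over $\mathbb N$, and satisfies:

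1. If $|\mathrm{supp}(p)|\le n$, it rejects with probability at most $\alpha$.
2. If $p$ is $\epsilon$-far, it accepts with probability at most $\beta$.

We write $m^*(n,\epsilon,\alpha,\beta)$ for the least number of samples of such a tester.

Throughout the paper we use the notation
$$\eta:=1-\epsilon,\qquad \rho:=\frac\epsilon\eta,\qquad a:=\ln\frac1\alpha,\qquad b:=\ln\frac1\beta,\qquad L:=\max\{a,b\},\qquad B:=\frac{\eta^2n}{L}.$$

### 1.1 Locating the Threshold

For constant errors, Ferreira Pinto Jr. and Harms [FH26] proved that
$$m^*=O\Big(\frac{n}{\epsilon\log n}\min\{\log(1/\epsilon),\log n\}\Big),$$
which beats the approach of learning the histogram. They asked whether the gap to the lower bound $\Omega(\frac n{\epsilon\log n})$, which follows from [VV11, WY19], can be closed. Wang [Wan26] and, independently, Bao, Gao and Yao [BGY26] closed it with testers that use $O(\frac n{\epsilon\log n})$ samples. The latter paper also gives a full proof of the lower bound for $\epsilon<1/32$.

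These bounds leave a constant factor undetermined. Reducing their error to $\delta$ by repetition costs a further factor $\log(1/\delta)$. Our main theorem determines the sample complexity up to a bounded additive term in the *denominator*.

**Theorem 1.3.** *There is a universal constant $B_0$ such that, for all $n\in\mathbb N$, $\epsilon\in(0,1)$ and $\alpha,\beta\in(0,1/4]$ with $B\ge B_0$,*
$$m^*(n,\epsilon,\alpha,\beta)=\frac{1-\epsilon}{\epsilon}\cdot\frac{n}{\ln B-\ln\ln B-2\ln(1+\epsilon\ln B)+O(1)} .$$
*The $O(1)$ term is bounded in absolute value by a universal constant.*

For constant errors, the denominator is $\ln n-3\ln\ln n+O(1)$ when $\epsilon$ is fixed, and $\ln n-\ln\ln n+O(1)$ when $\epsilon\le1/\ln n$. For fixed $\epsilon$, the theorem therefore places $m^*$ in a window of width $O(n/\ln^2n)$.

In Example 1.1, asking for error $\delta$ only subtracts about $\ln\ln(1/\delta)$ from the denominator. So the window has the natural width: a shift by a suitably large constant in the denominator already takes the error from $1/4$ to $10^{-9}$.

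### 1.2 Every Sample Size, Distance and Confidence

The optimal dependence on the error probability is known for identity, closeness and independence testing [DGPP18, DGKPP21], and sharp constants are known for uniformity testing [GP22]. For support size, we obtain the error exponent with no restriction on the parameters. Let $\delta^*(n,\epsilon,m)$ be the infimum of $\max\{\alpha,\beta\}$ over all testers with $m$ samples.

**Theorem 1.4.** *For all integers $n,m\ge1$ and all $\epsilon\in(0,1)$, put $s:=\frac{\eta n}{\epsilon m}$. Then $\ln(1/\delta^*)=\Theta(1+E)$ with universal constants, where*
$$E:=\begin{cases}\dfrac{\eta^2n\,e^{-s}}{s(1+\epsilon s)^2}&\text{if } s\ge1,\\[2mm] m^2/n&\text{if } s<1\text{ and }m\le n,\\[1mm] n+(m-n)\ln(1/\eta)&\text{if } s<1\text{ and }m>n.\end{cases}$$

For instance, fix $\epsilon$ and $\kappa>1$. With $\kappa\frac{1-\epsilon}{\epsilon}\frac n{\ln n}$ samples, the optimal error is $\exp(-\Theta(n^{1-1/\kappa}/\ln^3n))$.

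We also determine the order of $m^*$ in the cases that Theorem 1.3 leaves out. This includes one-sided testers, for which $\alpha=0$, $a=\infty$ and $B=0$.

**Theorem 1.5.** *For all $n\in\mathbb N$, $\epsilon\in(0,1)$, $\alpha\in[0,1/4]$ and $\beta\in(0,1/4]$, with universal constants,*
$$m^*=\Theta\left(\frac{\eta n}{\epsilon\ln(2+B)}+\sqrt{n\min\{a,n\}}+\sqrt{\frac{nb}{\ln(2+b/(\eta^2n))}}+\frac b{\ln(1/\eta)}\right).$$

In particular, the rate $n/(\epsilon\log n)$ does not persist as $\epsilon\to1$. For constant errors, the complexity falls to $\Theta(\sqrt n)$ once $1-\epsilon\le1/\sqrt n$.

### 1.3 Testing Boolean Functions

Let $\mathcal H_n$ be the class of functions $f:\mathbb N\to\{0,1\}$ with $|f^{-1}(1)|\le n$. A distribution-free sample-based tester for $\mathcal H_n$ receives pairs $(x,f(x))$, with $x$ drawn from an unknown distribution. It must accept if $f\in\mathcal H_n$, and reject if $f$ disagrees with every member of $\mathcal H_n$ on probability mass at least $\epsilon$. The reductions in [FH26] are efficient enough to preserve our precision.

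**Corollary 1.6.** *Let $\alpha=\beta=\delta\le1/4$, and suppose that $B$ exceeds a universal constant. Then the sample complexity of testing $\mathcal H_n$ with error $\delta$ is also given by the formula of Theorem 1.3.*

### 1.4 Techniques and Open Problems

The tester of [FH26], following [WY19], computes $\sum_ig(N_i)$, where $N_i$ is the number of occurrences of element $i$. The function $g$ is chosen so that the expected contribution of each element is governed by a Chebyshev polynomial. We borrow three ideas from this line of work:

- From [FH26], we use concavity to trade the elements lighter than $p_n$ against the heavier ones.
- From [Wan26], we run one test for each guess of $p_n$, together with a count of the distinct elements.
- As in [BGY26], and in the moment bounds of [ML07], we use a square to bound expected contributions from one side.

**Main idea.** We replace the Chebyshev polynomial with the entire function
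$$H(y)=\cos\sqrt y-\rho\sqrt y\,\sin\sqrt y .$$
The first term is a scaling limit of Chebyshev polynomials. The second lets us exploit the fact that the probabilities sum to $1$. With about $n/(\rho s)$ samples, a statistic built from $H^2$ separates the two cases in expectation, and its coefficients have size $e^{s/2}$ up to lower-order factors.

The second-order term depends on these factors, so we cannot afford to lose even a power of $\log s$. Two devices prevent such losses.

First, we damp $H^2$ by a function that has a *zero at the saddle point* of the Cauchy integral for the coefficients. This removes a peak in the coefficients at counts near $s/4$.

Second, the damping increases the expected statistic by a multiple of its second moment, element by element. A distribution that makes the statistic noisy therefore also makes it large. We take advantage of this by multiplying factors $1+\theta g(N_i)$, as in testing by betting [WR24], instead of adding the terms $g(N_i)$.

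The lower bound compares two random distributions, as in [RRSS09, VV11, WY19]. In one of them the probabilities lie at the zeros of $H$, and in the other they lie at the zeros of a companion function. The weights come from the spectral measures of a uniform string with a bead at one end (see [DM76]), although the proof needs only the residue theorem. Complex analysis was used for related estimation problems in [PW19, JPW20].

The same damping function makes the expected fingerprints of the two distributions agree entry by entry. Informally, the difference between them is carried by the elements that appear about $s$ times. There are about $n/(s(1+\rho s)^2)$ such elements, and each contributes about $e^{-s}$ to the error exponent.

**Open questions.** We do not identify the $O(1)$ term in Theorem 1.3. Does it converge for fixed $\epsilon,\alpha,\beta$, and to what? We also do not determine how fast $\delta^*$ approaches $1/2$ below the window. Finally, it would be interesting to find the second-order term for tolerant testing.

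### 1.5 Organization

**Section 2** defines the testers with generic parameters.

**Section 3** places three constraints on the parameters and proves the upper bound.

**Section 4** proves the matching lower bound and Theorem 1.3.

**Section 5** proves Theorems 1.4 and 1.5.

**Section 6** proves Corollary 1.6.

Two contour integral calculations are deferred to the appendices.

The letters $c,C,C_1,\dots$ denote positive universal constants, and $\lesssim,\gtrsim,\asymp$ hide such constants. In Sections 2–4 and the appendices, $s$ is a real parameter with $s\ge s_0$, where $s_0$ is a sufficiently large universal constant. The central quantity is
$$\mathcal E(s):=\frac{n\,e^{-s}}{s(1+\rho s)^2}=\frac{\eta^2n\,e^{-s}}{s(\eta+\epsilon s)^2}.$$

## 2 Defining a Test Statistic

### 2.1 Counting Distinct Elements

Outside the range of Theorem 1.3, two simple testers suffice. Let $Z$ be the number of distinct elements among $m$ samples, and let $R:=m-Z$ be the number of repeats. The first tester is folklore.

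**Proposition 2.1.** *For $m>n$, the tester that rejects if and only if $Z>n$ has $\alpha=0$ and $\beta\le2^n\eta^{(m-n)/2}$.*

*Proof.* Clearly $\alpha=0$. Let $p$ be $\epsilon$-far. As long as at most $n$ elements have been seen, the next sample is a repeat with probability at most $\eta$.

In an infinite sequence of samples, let $R_j$ count the repeats that occur while exactly $j\le n$ elements have been seen. Given the past, $R_j$ is dominated by a geometric variable, so
$$\mathbb E[\eta^{-R_j/2}\mid\text{past}]\le\frac{1-\eta}{1-\sqrt\eta}\le2 .$$
If $Z\le n$ then $R_1+\dots+R_n\ge m-n$, and Markov's inequality gives the bound. ∎

**Proposition 2.2.** *For $2\le m\le n$, let $x:=m^2/(32n)$. The tester that accepts if and only if $R\ge x$ has $\alpha\le e^{-x}$ and $\beta\le(87\eta n/m)^x$.*

*Proof.* If $p$ is $\epsilon$-far, then $R$ is dominated by $\mathrm{Bin}(m,\eta)$. Hence $\mathbb P[R\ge x]\le(e\eta m/x)^x\le(87\eta n/m)^x$.

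Now let $p$ be supported in a set of size $n$. Replacing two of its $n$ probabilities by their average can only increase $Z$ stochastically. Indeed, if $k\ge1$ samples fall on this pair, then both elements appear with probability $1-q^k-(1-q)^k$, where $q$ is the conditional probability of the first one. This is largest at $q=1/2$. By repeated averaging and continuity, we may assume that $p$ is uniform.

Until the number of repeats reaches $x$, each of the last $\lceil m/2\rceil$ samples is preceded by at least $\lfloor m/2\rfloor-x\ge m/4$ distinct elements. So $\mathbb P[R<x]\le\mathbb P[\mathrm{Bin}(\lceil m/2\rceil,\frac m{4n})<x]$. This binomial has mean at least $4x$, and the Chernoff bound gives $e^{-x}$. ∎

### 2.2 The Test Statistic

The main tester first works with $\mathrm{Poi}(m)$ samples. The counts $N_i\sim\mathrm{Poi}(\lambda_i)$ are then independent, where $\lambda_i:=mp_i$.

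**Definition 2.3 (Test statistic).** Given $\theta>0$ and a function $g:\{0,1,2,\dots\}\to\mathbb R$ with $g(0)=0$ and $|\theta g|\le1/2$, let
$$T:=\frac1\theta\sum_i\ln\big(1+\theta g(N_i)\big).$$

**Proposition 2.4.** *Let $Q(\lambda):=\mathbb E[g(N)]$ and $V(\lambda):=\mathbb E[g(N)^2]$, where $N\sim\mathrm{Poi}(\lambda)$. Then*
$$\mathbb E\,e^{\theta T}\le\exp\Big(\theta\sum_iQ(\lambda_i)\Big),\qquad \mathbb E\,e^{-\theta T}\le\exp\Big(-\theta\sum_i\big(Q(\lambda_i)-2\theta V(\lambda_i)\big)\Big).$$

*Proof.* The sums converge absolutely because $g$ is bounded and $g(0)=0$. For finitely many elements, use independence, the inequality $1+z\le e^z$, and the inequality $(1+z)^{-1}\le1-z+2z^2$ for $z\ge-1/2$. Only finitely many $N_i$ are nonzero almost surely, so Fatou's lemma gives the general case. ∎

### 2.3 Choosing a Function $g$

Define the entire functions
$$H(y):=\cos\sqrt y-\rho\sqrt y\sin\sqrt y,\qquad D(\lambda):=\Big(1+\frac{4\lambda}s\Big)e^{-8\lambda/s}.$$
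The damping function $D$ satisfies $D(0)=1$. For $\lambda\ge0$ it also satisfies
$$0\le D(\lambda)\le e^{-4\lambda/s},\qquad 1-D(\lambda)\ge\tfrac12\min\{1,\lambda/s\}.\tag{1}$$

A parameter $t>0$ represents a guess for $s\lambda_n$. Put
$$h_t:=H(-t)=\cosh\sqrt t+\rho\sqrt t\sinh\sqrt t,\qquad q_t:=h_t^2-1+\rho^2t,$$
$$Q_t(\lambda):=h_t^2-D(\lambda)H(s\lambda-t)^2 .$$
Define $g_t$ by the Taylor expansion
$$e^\lambda Q_t(\lambda)=\sum_{k\ge0}g_t(k)\frac{\lambda^k}{k!}.$$
Then $g_t(0)=Q_t(0)=0$, and $\mathbb E[g_t(N)]=Q_t(\lambda)$ for $N\sim\mathrm{Poi}(\lambda)$. Let $T_t$ and $V_t$ be the statistic and the second moment that correspond to $g_t$.

**Definition 2.5 (Poissonized tester).** Given $m$, $\theta$ and guesses $t_1,\dots,t_J$, reject if and only if $Z>n$ or, for some $j\le J$,
$$T_{t_j}\ge nh_{t_j}^2+\frac{jn}{10s}.$$

## 3 Choosing Parameters

We now fix the guesses, then $\theta$, then $m$, with the following goal.

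**Theorem 3.1.** *For all $n$, $\epsilon$ and $s\ge s_0$, there is a tester with at most $\frac n{\rho(s-2)}$ samples whose errors are both at most $3e^{-c\mathcal E(s)}$.*

### 3.1 Constraint I: The Guesses

**Constraint I.** Call $t$ *admissible* if $0<t\le s$ and $\rho^2t\le2$. The guesses are all the admissible numbers of the form $t_j=j\Delta$ with $j\ge1$, where $\Delta:=\eta^2/s$.

**Proposition 3.2.** *Let $t$ be admissible, let $\lambda\ge0$, and write $y=s\lambda$. Then*
$$h_t^2\ \ge\ Q_t(\lambda)\ \ge\ \frac{q_t}t\min\{y,t\}-\rho^2y+\frac16\min\Big\{1,\frac\lambda s\Big\}(1+\rho^2y).$$

*Proof.* The upper bound holds because $D\ge0$. For the lower bound, define
$$G(y):=\begin{cases}H(y-t)^2&\text{if }y\le t,\\ 1+\rho^2(y-t)&\text{if }y\ge t.\end{cases}$$
By the Cauchy–Schwarz inequality, $H(y-t)^2\le G(y)$. Hence
$$Q_t(\lambda)\ge\big(h_t^2-G(y)\big)+\big(1-D(\lambda)\big)G(y).$$

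The function $z\mapsto H(-z)$ has nonnegative Taylor coefficients, so $G$ is convex on $[0,t]$. Thus $h_t^2-G(y)+\rho^2y$ is concave on $[0,t]$. It vanishes at $0$ and equals $q_t$ for all $y\ge t$, so it is at least $\frac{q_t}t\min\{y,t\}$.

Finally, $G\ge1$ and $\rho^2t\le2$ give $3G(y)\ge1+\rho^2y$. Now apply (1). ∎

### 3.2 Constraint II: Variance

The last term in Proposition 3.2 will pay for the second moment. For this we need a sharp bound on the values of $g_t$, which is proved in Appendix A.

**Proposition 3.3.** *Let $M:=1+\rho s$. There is a universal $C_1\ge1$ such that, for all admissible $t$ and all $k\ge0$,*
$$g_t(k)^2\le C_1e^sM^2\min\Big\{M^2,\ \frac ks+\rho^2k(k-1)\Big\}.$$

**Constraint II.** We take $\theta:=1/(24C_1e^sM^2)$.

This choice gives $|\theta g_t|\le1/2$, as Definition 2.3 requires.

**Lemma 3.4.** *For admissible $t$, $\lambda\ge0$ and $y=s\lambda$,*
$$Q_t(\lambda)-2\theta V_t(\lambda)\ge\frac{q_t}t\min\{y,t\}-\rho^2y .$$

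*Proof.* Since $\mathbb E[N]=\lambda$ and $\mathbb E[N(N-1)]=\lambda^2$, Proposition 3.3 gives
$$V_t(\lambda)\le C_1e^sM^2\min\Big\{M^2,\frac\lambda s+\rho^2\lambda^2\Big\}\le2C_1e^sM^2\min\Big\{1,\frac\lambda s\Big\}(1+\rho^2y).$$
For $\lambda\ge s$, the second step uses $M^2\le2(1+\rho^2s^2)$. So $2\theta V_t(\lambda)$ is at most the last term in Proposition 3.2. ∎

### 3.3 Constraint III: The Statistic Is Large When $p$ Is $\epsilon$-Far

**Constraint III.** We take $m:=(1+\frac1s)\frac n{\rho s}$.

Write $y_i:=s\lambda_i$ and $Y:=\sum_iy_i=sm$, so that $\rho Y=n+n/s$. If $p$ is $\epsilon$-far, then $y_n>0$, $\sum_{i>n}y_i\ge\epsilon Y$ and $ny_n\le\eta Y$. Consequently
$$\rho^2y_n\le\epsilon(1+1/s)\le3/2.\tag{2}$$
In particular, $y_n>s-1$ implies $\rho^2\le2/s$ and $\eta\ge1/2$.

**Lemma 3.5.** *Suppose $p$ is $\epsilon$-far and $y_n\le s^2$. Then some guess $t=t_j$ satisfies*
$$\Gamma:=\frac{q_t}t\sum_i\min\{y_i,t\}-\rho^2Y-nh_t^2\ \ge\ \frac{jn}{5s}.$$

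*Proof.* **Case 1.** Suppose $y_n\le s-1$. Take $j=\lceil y_n/\Delta\rceil$. Then $t=t_j$ is admissible by (2), and
$$\sum_i\min\{y_i,t\}\ge ny_n+\epsilon Y\ge nt+\epsilon Y-n\Delta .$$
From $h_t\ge1+(\frac12+\rho)t$ and $1+\rho=1/\eta$ we get
$$\frac{q_t}t\ge(1+\rho)^2+\Big(\frac12+\rho\Big)^2t\ge\frac{1+t/4}{\eta^2}.$$
Also,
$$\frac{\epsilon Y-n\Delta}{\eta^2}=\frac{\rho Y}\eta-\frac ns\ge\frac n\eta .$$
Using $q_t-h_t^2=\rho^2t-1$ and $\rho Y/\eta-\rho^2Y=\rho Y=n+n/s$, we conclude that
$$\Gamma\ge n(\rho^2t-1)+\Big(\frac{\rho Y}\eta-\frac ns\Big)+\frac{tn}{4\eta}-\rho^2Y=nt\Big(\rho^2+\frac1{4\eta}\Big)=\frac{jn}s\Big(\epsilon^2+\frac\eta4\Big)\ge\frac{jn}{5s}.$$

**Case 2.** Suppose $s-1<y_n\le s^2$, so that $\rho^2\le2/s$ and $\eta\ge1/2$. Take $j=\lfloor(s-1)/\Delta\rfloor\le4s^2$. Then $t=t_j\in[s-2,s-1]$ is admissible and $t\le y_n$, so
$$\sum_i\min\{y_i,t\}\ge nt+\frac t{y_n}\epsilon Y .$$
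We have $\epsilon Y\ge\eta n\ge n/2$, $\rho^2Y\le2n$ and $q_t\ge\sinh^2\sqrt{s-2}$. Hence
$$\Gamma\ge n\Big(\frac{\sinh^2\sqrt{s-2}}{2s^2}-3\Big)\ge ns\ge\frac{jn}{5s}.\qquad∎$$

When $y_n$ is larger still, counting distinct elements is enough.

**Lemma 3.6.** *If $p$ is $\epsilon$-far and $y_n>s^2$, then $\mathbb P[Z\le n]\le e^{-\mathcal E(s)}$.*

*Proof.* Here $\lambda_n>s$ and $\eta\ge1/2$, so $\epsilon m\ge n/(2s)$. Let $\vartheta:=\lambda_n/2$ and
$$\psi(\lambda):=e^{-\vartheta}+(1-e^{-\vartheta})e^{-\lambda}.$$
Markov's inequality gives $\mathbb P[Z\le n]\le e^{\vartheta n}\prod_i\psi(\lambda_i)$.

For $i\le n$ we have $e^\vartheta\psi(\lambda_i)\le1+e^{-s/2}$. The function $\psi$ is log-convex, with $\psi(0)=1$ and $\psi(\lambda_n)\le2e^{-\lambda_n/2}\le e^{-\lambda_n/4}$. Hence $\psi(\lambda_i)\le e^{-\lambda_i/4}$ for $i>n$. Altogether,
$$\mathbb P[Z\le n]\le\exp\big(ne^{-s/2}-\epsilon m/4\big)\le e^{-n/(10s)}\le e^{-\mathcal E(s)}.\qquad∎$$

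### 3.4 Correctness of the Tester

*Proof of Theorem 3.1.* Let $c:=1/(240C_1)$, so that $\theta n/(10s)=c\mathcal E$, where $\mathcal E=\mathcal E(s)$.

Suppose $|\mathrm{supp}(p)|\le n$. Then $Z\le n$ always. Propositions 2.4 and 3.2 give $\mathbb E\,e^{\theta T_t}\le e^{\theta nh_t^2}$, so the $j$-th guess causes rejection with probability at most $e^{-jc\mathcal E}$. The total probability of rejection is at most
$$\min\Big\{1,\sum_{j\ge1}e^{-jc\mathcal E}\Big\}\le2e^{-c\mathcal E}.$$

Suppose $p$ is $\epsilon$-far. If $y_n>s^2$, apply Lemma 3.6. Otherwise take $t=t_j$ from Lemma 3.5. Proposition 2.4 and Lemma 3.4 give
$$\mathbb E\,e^{-\theta T_t}\le\exp\Big(-\theta nh_t^2-\frac{\theta jn}{5s}\Big).$$
By Markov's inequality, the tester accepts with probability at most $e^{-jc\mathcal E}\le e^{-c\mathcal E}$.

To obtain a fixed sample size, draw $\lfloor(1+1/s)m\rfloor\le\frac n{\rho(s-2)}$ samples and an independent $m'\sim\mathrm{Poi}(m)$. Run the tester on the first $m'$ samples, and accept if there are too few. This adds at most $e^{-m/(3s^2)}$ to the error, and $m/s^2\ge n/(\rho s^3)\ge\mathcal E$. ∎

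## 4 A Matching Lower Bound

**Theorem 4.1.** *There is a universal $C_3\ge1$ with the following property. If $\alpha,\beta\le1/4$, $s\ge s_0$ and $L=C_3\mathcal E(s)$, then $m^*(n,\epsilon,\alpha,\beta)>\frac n{\rho(s+6)}$.*

### 4.1 Patterns and Dust

The *pattern* of $m_0$ samples is the partition of $\{1,\dots,m_0\}$ into classes of equal samples. A *population* consists of finitely many weighted atoms, together with some weight of *dust*. A sample from a population picks an atom or the dust with probability proportional to its weight. Every sample from the dust is a new element.

**Lemma 4.2.** *Given a tester with errors $(\alpha,\beta)$, there is a rule with the same sample size that sees only the pattern and has the same guarantees on finitely supported distributions. This rule also accepts with probability at most $\beta$ every population in which the dust is at least an $\epsilon$ fraction of the weight.*

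*Proof.* Give the classes of the pattern distinct random labels from $\{1,\dots,K\}$, and run the tester. For a distribution with support size at most $K$, this is the same as running the tester on a random relabeling, so the guarantees hold. There are finitely many patterns, so their acceptance probabilities converge along a subsequence $K\to\infty$. We use the limit as our rule.

If the dust fraction exceeds $\epsilon$, split the dust into $K$ equal atoms. The result is $\epsilon$-far for large $K$, and the law of its pattern converges to that of the population. A dust fraction of exactly $\epsilon$ follows by continuity. ∎

### 4.2 Two Random Populations

Let $r>0$. For $j\in\mathbb Z$, define $\omega_j\in\mathbb R$ and $w_j>0$ by
$$\omega_j+\arctan(r\omega_j)=\frac{j\pi}2,\qquad w_j:=\frac r{1+r+r^2\omega_j^2}.$$
For odd $j$, the numbers $\omega_j^2$ are the zeros of $H$, with $r$ in place of $\rho$. Note that $\omega_0=0$ and $w_0=r/(1+r)$. The following lemma is proved in Appendix B.

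**Lemma 4.3.** *We have $\sum_{j\text{ even}}w_j=1$ and $\sum_{j\text{ odd}}w_j/\omega_j^2=r$. Moreover, let $\tau\ge1$, and let $\phi$ be entire, real on $\mathbb R$, and bounded on the strip $|\mathrm{Im}\,z|\le\tau$. Then*
$$\Big|\sum_{j\in\mathbb Z}(-1)^jw_j\phi(\omega_j)\Big|\le\frac{2re^{-2\tau}}{(1+r\tau)^2}\int_{\mathbb R}|\phi(x+i\tau)|\,dx .$$

For the rest of this section, we reset the parameters to
$$r:=\Big(1+\frac1s\Big)\rho,\qquad m:=\frac{(1-2/s)\,n}{r(s+1)},\qquad \lambda_j:=\frac{\omega_j^2}s,\qquad U:=\frac{mr}{(1+rs)^2}.$$
For $s\ge s_0$, these satisfy
$$\Big(1-\frac1s\Big)m\ge\frac n{\rho(s+6)},\qquad \tfrac12e^s\mathcal E(s)\le U\le e^s\mathcal E(s).\tag{3}$$

Write $\delta_\lambda$ for the point mass at $\lambda$, and define three finite measures on $(0,\infty)$:
$$\Lambda_{\rm bg}:=\frac U{30s}e^{-\lambda/s}d\lambda,$$
$$\Lambda_0:=\Lambda_{\rm bg}+m\sum_{j\text{ odd}}\frac{w_jD(\lambda_j)}{\lambda_j}\delta_{\lambda_j},\qquad \Lambda_1:=\Lambda_{\rm bg}+m\sum_{j\text{ even},\,j\ne0}\frac{w_jD(\lambda_j)}{\lambda_j}\delta_{\lambda_j}.$$

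**Definition 4.4 (The hard populations).** For $\sigma\in\{0,1\}$, population $\sigma$ has one atom of weight $\lambda$ for each point $\lambda$ of a Poisson process with intensity $\Lambda_\sigma$. Population 1 also has dust of weight $mw_0$. Both populations have one further fixed atom, of weight
$$\lambda_*:=m\sum_{j\text{ even}}w_j\big(1-D(\lambda_j)\big)-\frac{Us}{30}.$$

We check that $\lambda_*\ge0$. There are at least $2s/3$ even indices with $s\le|j|\le2s$. Each of them has $s\le|\omega_j|\le\pi s$, so $1-D(\lambda_j)\ge1/2$ and $mw_j\ge U/10$. These indices alone contribute at least $Us/30$ to the sum.

Since $\int\lambda\,d\Lambda_{\rm bg}=Us/30$, Lemma 4.3 shows that population 1 has expected total weight exactly $m$.

In the experiment that we analyze, each atom of weight $\lambda$ is observed $\mathrm{Poi}(\lambda)$ times, independently. The dust, if present, yields $\mathrm{Poi}(mw_0)$ new elements. Let $N$ be the total number of observations.

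**Proposition 4.5.** *Each of the following events has probability at most $\exp(-U/(36s^3))$:*

1. *Population 0 has more than $n$ atoms.*
2. *The dust is less than an $\epsilon$ fraction of population 1.*
3. *Population 1 yields $N<(1-1/s)m$.*

*Proof.* For the first event, the number of random atoms is Poisson. By Lemma 4.3, its mean is at most $msr+U\le mr(s+1)=(1-2/s)n$. So it reaches $n$ with probability at most $e^{-2n/s^2}$, and $n\ge U$.

For the second event, let $W$ be the total weight of the atoms of population 1. Its mean is $\bar W=m/(1+r)$, and $U\le\bar W\le m$. By (1) we have $\lambda D(\lambda)e^{\lambda/(2s)}\le s$. Also $Us/30\le\bar W$. Therefore
$$\int\lambda^2e^{\lambda/(2s)}\,d\Lambda_1\le s\bar W+16s\cdot\frac{Us}{30}\le17s\bar W .$$
For $\vartheta:=1/(18s^2)$, it follows that
$$\ln\mathbb E\,e^{\vartheta(W-\bar W)}=\int(e^{\vartheta\lambda}-1-\vartheta\lambda)\,d\Lambda_1\le9\vartheta^2s\bar W .$$
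Thus $W>(1+1/s)\bar W$ has probability at most $e^{-\bar W/(36s^3)}$. Otherwise the ratio of dust to atoms is at least $r/(1+1/s)=\rho$, so the dust fraction is at least $\epsilon$.

For the third event, $N$ is compound Poisson with nonnegative jumps. Its mean is $m$, and its variance is $m+\int\lambda^2d\Lambda_1\le18sm$. Hence $\ln\mathbb E\,e^{-\vartheta(N-m)}\le9\vartheta^2sm$, and the same calculation applies. ∎

### 4.3 Comparing the Fingerprints

Let $F_k$ be the number of elements, other than the fixed atom, that are observed exactly $k\ge1$ times. Under population $\sigma$, the $F_k$ are independent Poisson variables, whose means we call $\mu^\sigma_k$. Define
$$\phi_k(\lambda):=D(\lambda)\frac{e^{-\lambda}\lambda^{k-1}}{k!},\qquad\nu_k:=\int\frac{e^{-\lambda}\lambda^k}{k!}\,d\Lambda_{\rm bg}.$$
Then
$$\mu_k^0=\nu_k+m\sum_{j\text{ odd}}w_j\phi_k(\lambda_j),\qquad\mu_k^1=\nu_k+m\sum_{j\text{ even}}w_j\phi_k(\lambda_j),$$
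where the term $j=0$ accounts for the dust.

**Proposition 4.6.** *There is a universal $C_2\ge1$ such that $|\mu_k^1-\mu_k^0|\le C_2e^{-s/2}\nu_k$ for every $k\ge1$.*

*Proof.* Apply Lemma 4.3 to $\phi(z)=\phi_k(z^2/s)$ with $\tau=s/2$. After the substitution $x=\sqrt s\,u$, it gives
$$|\mu_k^1-\mu_k^0|\le8Ue^{-s}\sqrt s\int_{\mathbb R}|\phi_k(\lambda)|\,du,\qquad\lambda:=\Big(u+\frac{i\sqrt s}2\Big)^2 .$$
Put $\ell:=|\lambda|=u^2+s/4$, so that $\mathrm{Re}\,\lambda=\ell-s/2$. The zero of $D$ lies on this contour, and
$$\Big|1+\frac{4\lambda}s\Big|=\frac4s\,|u|\,|u+i\sqrt s|\le\frac8s|u|\sqrt\ell .$$
Using $\ell^{-1/2}\le2/\sqrt s$, we get
$$|\phi_k(\lambda)|\le\frac{16e^4e^{s/2}}{s^{3/2}}\,|u|\,e^{-8\ell/s}\,\frac{e^{-\ell}\ell^k}{k!}.$$
Now change variables from $u$ to $\ell$, using $d\ell=2|u|\,du$ on each half-line:
$$|\mu_k^1-\mu_k^0|\le128e^4e^{-s/2}\,\frac Us\int_{s/4}^\infty e^{-8\ell/s}\frac{e^{-\ell}\ell^k}{k!}\,d\ell\le3840e^4e^{-s/2}\nu_k .\qquad∎$$

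*Proof of Theorem 4.1.* Take $C_3:=4C_2^2$. Let $P_\sigma$ be the joint law, under population $\sigma$, of $(F_k)_{k\ge1}$ and the count of the fixed atom. That count is independent of the $F_k$ and has the same law in both cases. Since $\mu^\sigma_k\ge\nu_k$ and $\sum_k\nu_k\le U$, the likelihood ratio satisfies
$$\ln\mathbb E_{P_\sigma}\Big[\Big(\frac{dP_{1-\sigma}}{dP_\sigma}\Big)^2\Big]=\sum_k\frac{(\mu_k^1-\mu_k^0)^2}{\mu_k^\sigma}\le C_2^2e^{-s}U\le\frac L4 .$$
By the Cauchy–Schwarz inequality, every event $\mathcal A$, possibly randomized, satisfies
$$P_{1-\sigma}(\mathcal A)^2\le e^{L/4}P_\sigma(\mathcal A).\tag{4}$$

Suppose there is a tester with $m_0\le\frac n{\rho(s+6)}$ samples. Given the data, we accept if $N<m_0$. Otherwise we put the observations in random order and apply the rule of Lemma 4.2 to the first $m_0$ of them. Conditional on the population and on $N$, these are independent samples from the population. By (3) and Proposition 4.5,
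$$P_0(\text{reject})\le\alpha+\zeta,\qquad P_1(\text{accept})\le\beta+\zeta,\qquad\text{where }\zeta:=2e^{-U/(36s^3)}.$$
We have $U\ge e^sL/(2C_3)$ and $L\ge\ln4$, so $\zeta\le e^{-L}/10$ for $s\ge s_0$.

One of $\alpha,\beta$ equals $e^{-L}$, and the other is at most $1/4$. So one of the two decisions has probability at most $1.1e^{-L}$ under one law and at least $0.7$ under the other. Then (4) gives $0.49\le1.1e^{-3L/4}\le1.1\cdot4^{-3/4}<0.4$, a contradiction. ∎

### 4.4 Optimizing the Parameter $s$

*Proof of Theorem 1.3.* The function $\mathcal E$ decreases from $\infty$ to $0$ on $(0,\infty)$, and $\mathcal E(s+x)\le e^{-x}\mathcal E(s)$ for $x\ge0$. Define $s^*$ by $\mathcal E(s^*)=L$, that is,
$$B=e^{s^*}s^*(\eta+\epsilon s^*)^2 .$$
For large $B$ we have $s^*\ge1$, and hence $\frac14\ln B\le s^*\le\ln B$. Also $\eta+\epsilon s^*\asymp1+\epsilon s^*$. Taking logarithms gives
$$s^*=\ln B-\ln\ln B-2\ln(1+\epsilon\ln B)+O(1).$$

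For the upper bound, apply Theorem 3.1 with $s=s^*-\ln(2/c)$. Both errors are at most $3e^{-2L}\le e^{-L}$.

For the lower bound, apply Theorem 4.1 with the $s\in[s^*,s^*+\ln C_3]$ that solves $C_3\mathcal E(s)=L$.

Both choices satisfy $s\ge s_0$ when $B_0$ is large enough. Together they give
$$\frac n{\rho(s^*+C)}\le m^*\le\frac n{\rho(s^*-C)}.\qquad∎$$

**Remark 4.7.** The lower bound only requires the tester to reject populations with an $\epsilon$ fraction of dust. So Theorem 1.3 is unchanged if, for any given $n'\ge n$, the tester need only reject distributions that are $\epsilon$-far from having support size at most $n'$.

## 5 The Remaining Ranges

### 5.1 Four Elementary Lower Bounds

**Lemma 5.1.** *Every tester with $m$ samples and errors $(\alpha,\beta)$ satisfies the following.*

1. *$\beta\ge(1-\alpha)\eta^m$.*
2. *If $m\le n$, then $\alpha\ge(1-\beta)e^{-m^2/n}$.*
3. *If $\eta\le\frac12$, $\alpha\le\frac14$ and $\max\{\sqrt n,\eta n\}\le m\le n$, then $\beta\ge\frac12\exp\big(-\frac{4m^2}n\ln\frac{6m}{\eta n}\big)$.*
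4. *If $m\ge n$, then $\alpha+\beta\ge e^{-n}(\eta/2)^{m-n}$.*

*Proof.* We use the rule from Lemma 4.2.

*Item 1.* A point mass always gives the pattern with one class, so this pattern is accepted with probability at least $1-\alpha$. An atom of weight $\eta$, together with dust of weight $\epsilon$, gives the same pattern with probability at least $\eta^m$.

*Item 2.* Pure dust always gives the pattern with $m$ classes, so this pattern is rejected with probability at least $1-\beta$. The uniform distribution on $n$ elements gives it with probability $\prod_{j<m}(1-j/n)\ge e^{-m^2/n}$.

*Item 3.* Let $x:=2m^2/n\ge2$. Under the uniform distribution on $n$ elements, $\mathbb E[R]\le x/4$. So with probability at least $1/2$, the rule accepts and $R\le x$.

Compare this with the population that has dust of weight $\epsilon$ and $k:=\lceil2x\rceil\le3x$ atoms, each of weight $\eta/k$. Fix a pattern with $R\le x$ repeats and $d\le R$ classes of size at least two. Its probability under the uniform distribution is at most $n^{-R}$. Its probability under the population is at least
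$$\epsilon^m(\eta/k)^{R+d}(k/2)^d\ge e^{-2\eta m}\Big(\frac{\eta^2}{2k}\Big)^R .$$
Since $2\eta m\le x$, the ratio of the two probabilities is at least
$$e^{-x}\Big(\frac{\eta^2n^2}{12m^2}\Big)^x\ge\Big(\frac{\eta n}{6m}\Big)^{2x}.$$
Summing over these patterns, weighted by their acceptance probabilities, gives the claim.

*Item 4.* The uniform distribution on $n':=\lfloor2n/\eta\rfloor$ elements is $\epsilon$-far. A pattern with exactly $n$ classes is $\binom{n'}n(n/n')^m\ge(\eta/2)^{m-n}$ times as likely under it as under the uniform distribution on $n$ elements. Under the latter, these patterns have total probability at least $n!/n^n\ge e^{-n}$. ∎

### 5.2 The Optimal Error Probability

*Proof of Theorem 1.4.* Let $\mathcal L:=\ln(1/\delta^*)$. It is at least $\ln2$ and is nondecreasing in $m$. In this proof, $s=n/(\rho m)$.

**Case 1: $s\ge1$.** Here $E\asymp\mathcal E(s)$. Theorem 3.1, applied with the parameter $s+s_0+2$, gives $\mathcal L\gtrsim1+\mathcal E(s)$.

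For the converse, we first show that $\mathcal L\lesssim1+\eta^2n$. If $\eta\ge1/2$, use item 1 of Lemma 5.1 and $m\ln(1/\eta)\le m\rho\le n$. If $\eta<1/2$, use item 2 and $m\le2\eta n$. This settles the range $s<s_0+6$, where $\mathcal E(s)\asymp\eta^2n$.

For $s\ge s_0+6$, let $L':=\max\{\ln4,C_3\mathcal E(s-6)\}\lesssim1+\mathcal E(s)$. Define $s'\le s-6$ by $C_3\mathcal E(s')=L'$. If $s'\ge s_0$, then Theorem 4.1 gives $\mathcal L\le L'$. Otherwise $L'\gtrsim\eta^2n$, and again $\mathcal L\lesssim L'$.

**Case 2: $s<1$ and $m\le n$.** Item 2 gives $\mathcal L\le\ln2+m^2/n$.

Theorem 3.1, applied with the parameter $s_0+2$, gives $\mathcal L\gtrsim1+\eta^2n$ whenever $s<1$. This suffices if $m=1$ or $m\le250\eta n$. Otherwise Proposition 2.2 gives $\mathcal L\ge m^2/(32n)$.

**Case 3: $s<1$ and $m>n$.** First, $\mathcal L\gtrsim n$. If $\eta\ge1/2$, this follows from $\mathcal L\gtrsim\eta^2n$. If $\eta<1/2$, it follows from Case 2 with $n$ samples. Proposition 2.1 gives $\mathcal L\ge\frac12(m-n)\ln(1/\eta)-n$, and the two bounds together give $\mathcal L\gtrsim1+E$.

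The converse follows from item 1 if $\eta\ge1/2$, and from item 4 if $\eta<1/2$. ∎

### 5.3 The Sample Complexity

*Proof of Theorem 1.5.* Call the four terms $m_1,m_2,m_3,m_4$, in order. Let $X:=b/(\eta^2n)$, so that $m_3=\eta n\sqrt{X/\ln(2+X)}$.

**Lower bound.** Items 1 and 2 of Lemma 5.1 give $m^*\gtrsim m_4$ and $m^*\gtrsim m_2\ge\sqrt n$.

Next we show that $m^*\gtrsim m_1$. If $B\ge B_0$, this follows from Theorem 1.3. If $B<B_0$, then $m_1\asymp\eta n/\epsilon$, and there are two possibilities:

- If $\eta^2n\ge B_0\ln4$, increase the permitted errors until $B=B_0$ and apply Theorem 1.3.
- Otherwise $\eta^2n\lesssim1$. Then $m_1\lesssim m_4$ when $\eta\ge1/2$, and $m_1\lesssim m_2$ when $\eta<1/2$.

It remains to show that $m^*\gtrsim m_3$. If $X\le1$, then $B\le1/X$, so $m_3\lesssim\eta n/\ln(2+1/X)\le m_1$. If $X>1$ and $\eta\ge1/2$, then $m_3\lesssim b\lesssim m_4$. So assume that $X>1$ and $\eta<1/2$, in which case $m^*\gtrsim m_1\gtrsim\eta n$.

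- Suppose $m^*>n$. If $b\le n$, then $m_3\lesssim n$. If $b>n$, then $\ln(2+X)\ge\ln(1/\eta)$, so $m_3\le\sqrt{nm_4}\lesssim m^*$.
- Suppose $m^*\le n$. Apply item 3 with $m:=\max\{m^*,\lceil\sqrt n\rceil,\lceil\eta n\rceil\}\lesssim m^*$. Writing $\kappa:=m/(\eta n)\ge1$, we get $X\le8\kappa^2\ln(6\kappa)$. Hence $\kappa\gtrsim\sqrt{X/\ln(2+X)}$, which says that $m\gtrsim m_3$.

**Upper bound.** If $B\ge B_0$, Theorem 1.3 gives $m^*\lesssim m_1$. So assume that $B<B_0$, and thus $m_1\asymp\eta n/\epsilon$. Proposition 2.1 gives
$$m^*\lesssim n+\frac{n+b}{\ln(1/\eta)}.$$
For $\eta\ge1/2$, this is $O(m_1+m_4)$.

For $\eta<1/2$, let $m:=\lceil C(\eta n+m_2+m_3)\rceil$ with $C$ large. If $m>n$, the displayed bound is $O(m+m_4)$ and we are done. If $m\le n$, then $a<n$, and we use Proposition 2.2. Its parameter $x=m^2/(32n)$ is at least $a$, so the first error is at most $\alpha$.

For the second error, note that $\kappa:=m/(\eta n)\ge C\max\{1,\sqrt{X/\ln(2+X)}\}$. For large $C$, this implies $\ln(\kappa/87)\ge\frac14\ln(2+X)$. Therefore
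$$x\ln\frac\kappa{87}=\eta^2n\,\frac{\kappa^2}{32}\ln\frac\kappa{87}\ge\eta^2nX=b,$$
and the second error is at most $\beta$. ∎

## 6 Testing Support Size of Functions

*Proof of Corollary 1.6.* Let $m^{\sf FUN}$ be the sample complexity of testing $\mathcal H_n$ with error $\delta$. Theorem 1.8 of [FH26] states that, for $0<\xi<\delta$,
$$m^*(n,\epsilon,\delta,\delta)\le m^{\sf FUN}\le m^*(n,\epsilon,\delta-\xi,\delta-\xi)+O\Big(\frac{\log(1/\xi)}\epsilon\Big).$$
Take $\xi=\delta/2$. Halving $\delta$ changes $\ln B$ by $O(1)$. The additive term is $O(L/\epsilon)=O(\frac n{\rho B})$, which changes the denominator in Theorem 1.3 by $O(\ln^2B/B)$. ∎

## Appendix A: Values of $g_t$

*Proof of Proposition 3.3.* For every $y\in\mathbb C$,
$$|H(y)|\le(1+\rho|y|^{1/2})\,e^{|\mathrm{Im}\sqrt y|}.\tag{5}$$
Since $t$ is admissible, this gives $h_t\le3e^{\sqrt s}$. The case $k=0$ is trivial because $g_t(0)=0$.

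**The case $k=1$.** We have $g_t(1)=Q_t'(0)=\frac4sh_t^2-2sh_tH'(-t)$, and
$$|H'(-t)|=(1+\rho)\frac{\sinh\sqrt t}{2\sqrt t}+\frac\rho2\cosh\sqrt t\le Me^{\sqrt s}.$$
So $|g_t(1)|\le7sMe^{2\sqrt s}$, and hence $g_t(1)^2\le e^sM^2/s$.

**The case $k\ge2$.** Write $g_t(k)=h_t^2-f(k)$, where $f(k)/k!$ is the coefficient of $\lambda^k$ in $e^\lambda D(\lambda)H(s\lambda-t)^2$. Since $h_t^4\le81e^{4\sqrt s}\le e^s/s$, it suffices to prove the bound for $f$.

Parametrize the upper half of the circle $|\lambda|=k$ by $\lambda=z^2$, where $z=u+iv=\sqrt k\,e^{i\varphi/2}$ and $0\le\varphi\le\pi$. Cauchy's formula and conjugate symmetry give
$$|f(k)|\le\frac{k!}{\pi k^k}\int_0^\pi\big|e^\lambda D(\lambda)H(s\lambda-t)^2\big|\,d\varphi .\tag{6}$$
Put $v_0:=\sqrt s/2$ and $\tilde v:=\sqrt{v^2+1}$. We bound the factors of the integrand in turn.

First, $\mathrm{Re}\,\lambda=k-2v^2$, so
$$|e^{\lambda-8\lambda/s}|=e^{k-8k/s}\,e^{-2(1-8/s)v^2}.$$

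Second, the identity $2(\mathrm{Im}\sqrt y)^2=|y|-\mathrm{Re}\,y$ gives $(\mathrm{Im}\sqrt{s\lambda-t})^2\le sv^2+t\le s\tilde v^2$. By (5),
$$|H(s\lambda-t)|^2\le4(1+\rho^2sk)\,e^{2\sqrt s\,\tilde v}.$$

The two exponents that depend on $v$ add up to
$$2\sqrt s\,\tilde v-2\Big(1-\frac8s\Big)v^2\le\frac s2+2-2(\tilde v-v_0)^2+\frac{16\tilde v^2}s\le\frac s2+11-\frac{(v-v_0)^2}2 .$$
The last step uses $16\tilde v^2/s\le8+(\tilde v-v_0)^2$, which holds for $s\ge32$, and $|\tilde v-v|\le1$.

Third, the linear factor of $D$ vanishes at $z=iv_0$:
$$\Big|1+\frac{4\lambda}s\Big|=\frac4s\,|z-iv_0|\,|z+iv_0|\le\frac4s\big(u+|v-v_0|\big)\big(\sqrt k+\sqrt s\big).$$
Since $dv=\frac u2\,d\varphi$, we have
$$\int_0^\pi\big(u+|v-v_0|\big)e^{-(v-v_0)^2/2}\,d\varphi\le2\sqrt{2\pi}+\pi .$$

Substitute these bounds and $k!\le e\sqrt k\,(k/e)^k$ into (6). With $\kappa:=k/s$, we obtain
$$|f(k)|\le Ce^{s/2}(1+\rho^2sk)\,\sqrt\kappa\,(1+\sqrt\kappa)\,e^{-8\kappa}.$$
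Now square this, and apply $1+\rho^2sk\le M^2(1+\kappa)$ to one of the two copies of that factor:
$$f(k)^2\le C'e^sM^2\cdot\kappa(1+\rho^2sk)e^{-\kappa}.$$
The last factor is at most $M^2\kappa(1+\kappa)e^{-\kappa}\le M^2$. It is also at most $k/s+\rho^2k^2\le2\big(k/s+\rho^2k(k-1)\big)$. ∎

## Appendix B: Sums over the Points $\omega_j$

*Proof of Lemma 4.3.* Define
$$A(z):=\cos z-rz\sin z,\qquad S(z):=\sin z+rz\cos z,$$
so that $A\pm iS=(1\pm irz)e^{\pm iz}$. If $\mathrm{Im}\,z=\tau>0$, then $|A+iS|\le e^{-2\tau}|A-iS|$ and $|A-iS|\ge(1+r\tau)e^\tau$. Hence
$$4|AS|=\big|(A+iS)^2-(A-iS)^2\big|\ge(1-e^{-4\tau})(1+r\tau)^2e^{2\tau}.\tag{7}$$
By conjugation, the same bound holds on $\mathrm{Im}\,z=-\tau$. In particular, all zeros of $A$ and $S$ are real.

On the real line, $A+iS=\sqrt{1+r^2z^2}\,e^{i\Phi(z)}$, where $\Phi(z):=z+\arctan(rz)$. So the zeros of $S$ are the $\omega_j$ with $j$ even, and the zeros of $A$ are the $\omega_j$ with $j$ odd. All these zeros are simple, and
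$$w_j=\frac r{(1+r^2\omega_j^2)\,\Phi'(\omega_j)}.$$

Consider the squares with corners $\pm K\pm iK$, where $K\in\frac\pi4+\pi\mathbb N$ tends to infinity. On their boundaries, $\tan z$ and $\cot z$ are bounded, and $A/S=-\tan z+O(1/K)$ for fixed $r$. So $A/S$ and $S/A$ are bounded there. It follows that the residues of each of the functions
$$\frac{rA}{S\,(1+r^2z^2)}\qquad\text{and}\qquad\frac{rS}{A\,z^2(1+r^2z^2)}$$
sum to zero. Note also that $A/S=\mp i$ at $z=\pm i/r$.

The first function has residue $w_j$ at $\omega_j$ for even $j$, and residue $-1/2$ at each of $\pm i/r$. Hence $\sum_{j\text{ even}}w_j=1$.

The second function has residue $-w_j/\omega_j^2$ at $\omega_j$ for odd $j$, residue $r(1+r)$ at $0$, and residue $-r^2/2$ at each of $\pm i/r$. Hence $\sum_{j\text{ odd}}w_j/\omega_j^2=r$.

Finally, $AS=\frac12(1+r^2z^2)\sin2\Phi$ on the real line, so $r\phi/(AS)$ has residue $(-1)^jw_j\phi(\omega_j)$ at $\omega_j$. Integrate this function around the rectangle with corners $\pm K\pm i\tau$. On the vertical sides, $|\sin2z|\ge1$ and $AS=-\frac12r^2z^2\big(\sin2z+O(1/K)\big)$, so their contribution tends to zero. By (7) and conjugate symmetry, the horizontal sides contribute at most
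$$\frac2{2\pi}\cdot\frac{4re^{-2\tau}}{(1-e^{-4\tau})(1+r\tau)^2}\int_{\mathbb R}|\phi(x+i\tau)|\,dx$$
to the absolute value of the sum of residues. For $\tau\ge1$ we have $\frac4{\pi(1-e^{-4\tau})}\le2$, which gives the stated bound. ∎
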